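\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathsf P}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\spa}{span}

\title{Poncelet nets and the integrability of Schubert dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Outline}

We extend Poncelet's construction from two conics to two quadrics of any dimension, and we prove that the extension is integrable. In place of a polygon it produces a Q-net that is inscribed in one quadric and circumscribed about the other. We prove a porism for these nets, find a flat connection with a spectral parameter, and linearize the dynamics on a generalized Jacobian.

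Our starting point is the last open question in Affolter's thesis \cite{Aff}. The thesis describes a long list of geometric integrable systems as triple crossing diagram maps (TCD maps), see also \cite{AGGR}. It asks whether Glick's Schubert dynamics \cite{Gli} is integrable and belongs on that list. The answer has two halves. On cyclic sequences of lines, as Glick proposed it, the dynamics is a special case of our construction and is integrable. On $\Z^2$ it is not integrable.

We explain the dynamics informally in Section~\ref{sec:informal}. A summary and lists of results, examples and open questions follow.

\subsection{Poncelet dynamics and Schubert dynamics}\label{sec:informal}

Take two smooth quadrics $Q_1,Q_2\subset\CP^{n+1}$ and a polygon $(a_i)$ inscribed in $Q_1$. Two tangent hyperplanes of $Q_2$ pass through $a_i,\dots,a_{i+n-1}$. Choose one and call it $b_i$. \emph{Poncelet dynamics} alternates two steps.
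\begin{enumerate}
\item The $n$ chosen hyperplanes through $a_i$ meet in a line. Replace every $a_i$ by the second intersection point of this line with $Q_1$.
\item Each $b_i$ contains $n$ consecutive vertices of the new polygon. Replace every $b_i$ by the second tangent hyperplane of $Q_2$ through these vertices.
\end{enumerate}

Four general lines in $\CP^3$ have two common transversals, and a \emph{Schubert flip} exchanges them. Consider lines attached to the vertices of a $4$-regular bipartite graph, such that adjacent lines meet. \emph{Schubert dynamics} flips the lines of the two colours in turn. Glick \cite[Section 9]{Gli} uses the graph on $\Z/2N$ in which $x$ is adjacent to $x\pm1$ and $x\pm3$. This graph is a quotient of $\Z^2$, and $\Z^2$ itself gives the dynamics of octahedral type.

\subsection{Summary}

Both the points and the hyperplanes of Poncelet dynamics form a Q-net inscribed in a quadric, in the sense of Doliwa \cite{Dol}. We place the two nets in the two summands of $V\oplus V^*$. This space carries a pencil of quadratic forms, spanned by the canonical pairing and by the two quadrics. An incident pair of a point and a hyperplane spans a plane that is isotropic for the whole pencil. This observation provides the spectral parameter. The behaviour of the wave functions at infinity then yields both the linearization and the proof of Glick's conjecture.

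Poncelet theorems in higher dimensions go back at least to Darboux. Griffiths and Harris \cite{GH} treat polyhedra in $\CP^3$ whose faces touch both quadrics, and these are governed by one elliptic curve. Dragovi\'c and Radnovi\'c \cite{DR} build nets of lines from billiards in confocal quadrics. Our initial data are a whole polygon, and we are not aware of an earlier treatment for a general pair of quadrics. Flat connections and Darboux transforms are standard tools of discrete differential geometry \cite{BS,BHRS}. Linearization by twisting a sheaf on the spectral curve follows van Moerbeke and Mumford \cite{vMM}. Our proof of the porism is modelled on Jacobi's proof of the planar one.

Glick's conjecture on circle intersection dynamics, from the same section of \cite{Gli}, was proved by Affolter, de Tili\`ere and Melotti \cite{AdTM} by a reduction to the dSKP equation. On $\Z^2$ we use the degree growth test of Bellon and Viallet \cite{BV}. The computation resembles the one for varieties of Wehler type \cite{CO}.

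\subsection{List of results}

All nets in this list are regular in the sense of Definition~\ref{def:regular}.

\begin{enumerate}[label=\textbf{R\arabic*)},leftmargin=*]
\item \textbf{Porism.} If a Poncelet net closes up to a torus, then it moves in a continuous family of such tori between the same two quadrics (Theorem~\ref{th:porism}).
\item \textbf{Flat connection.} Every Poncelet net carries a flat orthogonal connection of rank $2n$ that is polynomial in a spectral parameter. This gives conserved quantities and Darboux transforms (Theorems~\ref{th:flat} and~\ref{th:darboux}).
\item \textbf{Linearization.} On closed polygons, every orbit is the image of an arithmetic progression in a generalized Jacobian. Degrees grow at most quadratically (Theorem~\ref{th:linear} and Corollary~\ref{cor:quadratic}).
\item \textbf{Devron property.} Let $N$ of Glick's $2N$ lines coincide and let the others be generic. Then Schubert dynamics reaches another configuration of this kind within $2N-7$ steps, the number conjectured by Glick (Theorem~\ref{th:devron}).
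\item \textbf{Non-integrability on $\Z^2$.} The degrees of Schubert dynamics on $\Z^2$ are $1,4,31,244,\dots$, and its algebraic entropy is $\log(4+\sqrt{15})$ (Theorem~\ref{th:entropy}).
\end{enumerate}

\subsection{List of examples}

\begin{enumerate}[label=\textbf{E\arabic*)},leftmargin=*]
\item \textbf{Poncelet polygons.} For $n=1$ the vertices do not interact, and each of them follows the classical construction.
\item \textbf{Polyhedral surfaces.} For $n=2$ we obtain the Q-nets in $\CP^3$ with vertices on $Q_1$ and faces tangent to $Q_2$. Concentric spheres give rhombic nets on the sphere, which are Gauss maps of discrete K-surfaces \cite{BP}.
\item \textbf{Sums of Poncelet polygons.} Let $(u_i)$ and $(v_j)$ be closed Poncelet polygons for two pairs of conics centered at $0\in\C^2$. Then the vectors $(u_i,v_j)\in\C^4$ are the vertices of a Poncelet torus. If the edges are $\xi_i=1$ and $\eta_j=1$ for linear forms $\xi_i,\eta_j$, its faces are $(\xi_i,-\eta_j)$.
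\item \textbf{Schubert dynamics.} Let $n=4$ and let $Q_1=Q_2$ be the Pl\"ucker quadric. Points and tangent hyperplanes are both lines in $\CP^3$, and incidence means that the lines meet. This is Glick's system. In particular its orbits are pairs of Q-nets, and thus TCD maps.
\end{enumerate}

\subsection{Open questions}

\begin{enumerate}[label=\textbf{Q\arabic*)},leftmargin=*]
\item \textbf{The exact width.} We do not prove that the bound $2N-7$ is attained. For $N=5$ it is not, because Schl\"afli's double six gives the collapse after two steps. Is it attained for all $N\ge6$?
\item \textbf{Poisson structure.} We construct no Poisson bracket and do not count the independent conserved quantities. Is Poncelet dynamics also Liouville integrable?
\item \textbf{Closed nets.} Does every pair of quadrics admit a Poncelet torus?
\end{enumerate}

\section{Poncelet nets}

\subsection{Definition and existence}

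Fix $n\ge2$, $V=\C^{n+2}$ and $W=V\oplus V^*$. We use two symmetric bilinear forms on $W$. The form $(\cdot,\cdot)$ vanishes on $V$ and on $V^*$ and is the canonical pairing between them. The symbol $\perp$ always refers to this form. The form $[\cdot,\cdot]$ is the orthogonal sum of a form on $V$ that defines $Q_1$ and a form on $V^*$ that defines the dual quadric $Q_2^*$. Define an operator $\Pi$ by
\[
(\Pi u,v)=[u,v].
\]
It exchanges $V$ and $V^*$. We call $u,v$ \emph{incident} if $(u,v)=0$ and \emph{conjugate} if $[u,v]=0$. We use the same letter for a point and for a homogeneous lift.

A \emph{site} is a pair $(x,t)\in\Z^2$ with $x\equiv(n-1)t \pmod 2$. The sites with fixed $t$ form a \emph{row}, and two consecutive rows form a \emph{strip}. Sites $(x,t)$ and $(y,t+1)$ are \emph{adjacent} if $|x-y|\le n-1$. Thus a site has $n$ neighbours in the row above and $n$ in the row below.

\begin{definition}
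A \emph{Poncelet net} $L$ maps the even rows to $Q_1$ and the odd rows to $Q_2^*$, such that adjacent sites have incident images.
\end{definition}

\begin{definition}\label{def:regular}
A Poncelet net, or a piece consisting of consecutive rows, is \emph{regular} if
\begin{enumerate}[label=(\roman*)]
\item $L(x,t)$ and $L(x\pm(n+1),t+1)$ are never incident,
\item $L(x,t)$ and $L(x+2,t)$ are never conjugate,
\item $L(x,t)$ and $L(x,t+2)$ are never conjugate.
\end{enumerate}
\end{definition}

Given a strip and an element $a$ of one of its rows, let $E_a$ be the annihilator of the $n$ neighbours of $a$. We take it in the summand of $W$ that contains $a$.

\begin{lemma}\label{lem:strip}
In a strip that satisfies (i) the following hold.
\begin{enumerate}
\item Any $n+1$ consecutive elements of a row are independent. In particular $\dim E_a=2$.
\item If $a,a'$ are consecutive in a row, then $E_a\cap E_{a'}$ is spanned by a vector $w$, and $a,a',w$ are independent.
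\item If $a,b$ are adjacent, then the pairing of $E_a/a$ with $E_b/b$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Pair the elements at $x,x+2,\dots,x+2n$ with the elements of the other row that lie $n+1$ further to the right. The resulting matrix is triangular with nonzero diagonal, which proves (1). Hence $E_a\cap E_{a'}$ has dimension one. By (i) it contains neither $a$ nor $a'$, which proves (2).

Let $a$ be at position $x$, and pair the neighbours of $b$ with the neighbours of $a$. Delete the row of $a$ and the column of $b$, which vanish. Match each position $x'>x$ with $x'-n-1$, and each $x'<x$ with $x'+n+1$. What remains is block diagonal with two triangular blocks and nonzero diagonal. So the matrix has rank $n-1$. If $E_b\perp E_a$, then $E_b$ lies in the span of the neighbours of $a$, and the rank is at most $n-2$. This proves (3).
\end{proof}

In a regular net, $a=L(x,t)$ and $L(x,t+2)$ span the space $E_a$ of the strip $t,t+1$. They are the two isotropic directions of $[\cdot,\cdot]$ on $E_a$. Hence consecutive rows are related by Poncelet dynamics. By Lemma~\ref{lem:strip}(2), the even rows form a Q-net with focal points $w$, and so do the odd rows. Since $w$ differs from all four corners of its quad, $[w,w]\ne0$.

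A \emph{track} is a sequence of adjacent sites $(x_t,t)$ with $x_{t+2}=x_t$. Along a track we write $L_t=L(x_t,t)$. Lemma~\ref{lem:strip}(3), applied to the strip $t+1,t+2$, gives
\begin{equation}\label{eq:three}
(L_t,L_{t+3})\neq0 .
\end{equation}

\begin{lemma}\label{lem:exist}
Let $N\ge2n-1$, and assume $Q_1\ne Q_2$ if $n=2$. A very general closed $N$-gon in $Q_1$, with any choice of the hyperplanes $b_i$, extends to a unique regular Poncelet net.
\end{lemma}

\begin{proof}
Take $(a_i)$ generic over the field generated by the coefficients of the quadrics. A generic subspace of dimension at least two is spanned by points of $Q_1$. So the annihilator of $n$ consecutive vertices meets $Q_2^*$ in two points, and that of $n-1$ consecutive vertices meets it in a smooth conic. For $n=2$ the last claim uses $Q_1\ne Q_2$. Condition (i) holds because $b_i$ does not depend on $a_{i-1}$ or $a_{i+n}$. Thus $b_i,b_{i+1}$ are different points of a smooth conic, and (ii) holds.

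We claim that the line $E_{a_n}$ is not tangent to $Q_1$. It lies in the plane cut out by $b_1,\dots,b_{n-1}$. This plane contains the secant $a_{n-1}a_n$, so it contains only one tangent at $a_n$. By (i) it meets $\spa\{a_n,\dots,a_{2n-2}\}$ only in $a_n$. Therefore only finitely many points of the conic annihilating $a_n,\dots,a_{2n-2}$ annihilate that tangent. None of them is incident to the generic point $a_{2n-1}$, so none of them is $b_n$.

Consequently each of the two rows locally determines the other, and $(b_i)$ is a generic polygon in $Q_2^*$. The argument is symmetric in the two quadrics, and we repeat it in both time directions.
\end{proof}

\subsection{The porism}

A \emph{Poncelet torus} is a Poncelet net that is invariant under a sublattice of rank two of $(2\Z)^2$. Every site contributes $n$ unknowns and lies in $2n$ incidences, each shared by two sites. So there are as many equations as unknowns, just as for closed Poncelet polygons.

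\begin{theorem}\label{th:porism}
Every regular Poncelet torus belongs to a one-parameter family of Poncelet tori with the same quadrics and periods, along which every vertex moves. If the quadrics and the torus are real, so is the family.
\end{theorem}

\begin{proof}
Choose a track through a site and define the velocity of that site by
\begin{equation}\label{eq:flow}
\dot L_t=c\,\bigl([L_{t-2},L_t]\,L_{t+2}-[L_t,L_{t+2}]\,L_{t-2}\bigr),\qquad
c=\frac{[L_{t-1},L_{t+1}]}{(L_{t-2},L_{t+1})(L_{t-1},L_{t+2})}.
\end{equation}
This is homogeneous of degree one in $L_t$ and of degree zero in the other lifts.

There are $n$ tracks through the site, and we claim that they give the same $c$. For two consecutive tracks, the lines $L_{t-1}L_{t+1}$ meet in a focal point $w$. Scale the lifts on either track such that $w=L_{t-1}+L_{t+1}$. Then in both cases
\[
c=\frac{[w,w]}{2\,(L_{t-2},w)(w,L_{t+2})}.
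\]

Clearly $[L_t,\dot L_t]=0$. For two adjacent sites we use the track through both and obtain
\[
(L_t,\dot L_{t+1})=\frac{[L_{t-1},L_{t+1}]\,[L_t,L_{t+2}]}{(L_{t-1},L_{t+2})}=-(\dot L_t,L_{t+1}).
\]
So the velocities solve the linearized equations of a Poncelet net. The middle term is nonzero, so no velocity is a multiple of its point.

The rows of the torus are closed $N$-gons for some $N$. By (iii) and the implicit function theorem, the nearby strips of closed $N$-gons form a manifold $X$. For the same reason, the velocity of one row determines that of the next through the linearized equations. Hence \eqref{eq:flow} is a vector field on $X$ that commutes with the dynamics and with shifts along the rows. Each period of the torus defines a local map of $X$ that fixes the given strip and preserves this field. It therefore fixes the integral curve through that strip.
\end{proof}

\begin{corollary}
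Consider a regular Poncelet torus in $\CP^3$. Suppose that at some vertex the two conics of $Q_1$ through that vertex and a pair of opposite neighbouring vertices are not tangent. Then every point of $Q_1$ outside an algebraic curve is a vertex of a Poncelet torus with the same periods.
\end{corollary}

\begin{proof}
For $n=2$ regularity is symmetric in $x$ and $t$ by \eqref{eq:three}, so there is a second flow. The two flows move the vertex along the tangents of the two conics. Its possible positions thus form a constructible subset of $Q_1$ with nonempty interior.
\end{proof}

\section{Discrete integrability}

\subsection{The flat connection}\label{sec:flat}

Sections~\ref{sec:flat} and~\ref{sec:degrees} apply to every regular piece with at least two rows. A \emph{flag} is a pair of adjacent sites. We also use the word for the span $P\subset W$ of their images. Two flags are \emph{neighbours} if they share one site and the other sites differ by $(\pm2,0)$ or $(0,\pm2)$.

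Both forms vanish on $P$. So for an indeterminate $\mu$ we can define the $\C[\mu]$-module
\[
M_P=P^\perp[\mu]\big/(\mu-\Pi)P[\mu].
\]
On $M_P$ we have a well-defined bilinear form and a linear map to $W$,
\[
\langle\phi,\phi'\rangle=\bigl((\mu-\Pi)^{-1}\phi,\phi'\bigr)\in\C(\mu),\qquad
\varepsilon\Bigl(\sum_j\mu^j\phi_j\Bigr)=\sum_j\Pi^j\phi_j .
\]

\begin{definition}
A \emph{wave function} $\phi$ assigns an element of $M_P$ to every flag $P$, such that representatives at neighbouring flags $P,P'$ differ by an element of $(\mu-\Pi)(P+P')[\mu]$. We denote the module of wave functions by $\M$.
\end{definition}

If $P=\spa\{a,b\}$ and $P'=\spa\{a,b'\}$, then the value at $P$ determines the value at $P'$ by
\begin{equation}\label{eq:transport}
\phi\longmapsto\phi+\frac{(\phi,b')}{[b,b']}\,(\mu-\Pi)\,b .
\end{equation}
The right side is incident to $a$, $b$ and $b'$, so it represents both values. Therefore this transport is an isomorphism that preserves $\langle\cdot,\cdot\rangle$ and $\varepsilon$.

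\begin{theorem}\label{th:flat}
The transport \eqref{eq:transport} is flat. Hence $\M\cong M_P$ for every flag $P$. This module is free of rank $2n$.
\end{theorem}

\begin{proof}
A flag is a pair of positions with $|x-y|\le n-1$ together with a pair of consecutive rows. The flags are thus the vertices of the product of a diagonal band in a square grid with a path. This cell complex is simply connected, so it suffices to check flatness around its squares. There are two kinds.

In the first kind, $a$ moves to $a'$ and $b$ moves to $b'$. Applying \eqref{eq:transport} twice gives a representative that is incident to all of $a,a',b,b'$. It represents the values at all four flags. The same computation works for any two neighbours $\spa\{a',b\}$ and $\spa\{a,b'\}$ of $P$. It identifies $M_P$ with $\{a,a',b,b'\}^\perp[\mu]$, which is free of rank $2n$.

In the second kind, $a$ is fixed and the other element runs around a quad. Let $b_1,b_2$ be its lower corners, $b_1',b_2'$ its upper corners and $w$ its focal point. Represent the values at the two lower flags by $\phi\perp a,b_1,b_2$, and put
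\[
\phi'=\phi+2\,\frac{(\phi,w)}{[w,w]}\,(\mu-\Pi)\,w .
\]
The reflection in $w$ with respect to $[\cdot,\cdot]$ maps $b_i'$ to a multiple of $b_i$. Hence $\phi'\perp a,b_1',b_2'$. Since $w\in\spa\{b_i,b_i'\}$, the vector $\phi'$ is the transport of $\phi$ to both upper flags.
\end{proof}

\begin{corollary}
Suppose that the rows are closed $N$-gons, and let $H$ be the action of the translation $(2N,0)$ on $\M$. Then the coefficients of $\det(z-H)\in\C[\mu,z]$ are conserved quantities of Poncelet dynamics.
\end{corollary}

\begin{proof}
By flatness, $H$ is the holonomy of \eqref{eq:transport} along any strip.
\end{proof}

\begin{theorem}\label{th:darboux}
Fix $\mu\in\C$ outside the spectrum of $\Pi$, and let $\phi$ be a wave function for this value with $\langle\phi,\phi\rangle=0$. At a flag with $a\in V$ and $b\in V^*$, write $(\mu-\Pi)^{-1}\phi=F+G$ with $F\in V$ and $G\in V^*$. Then
\[
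\tilde a=[F,F]\,a-2[a,F]\,F,\qquad \tilde b=[G,G]\,b-2[b,G]\,G
\]
depend only on the sites of $a$ and $b$, respectively. If they never vanish, they form a Poncelet net for the same quadrics, the \emph{Darboux transform} of $L$.
\end{theorem}

\begin{proof}
Changing the representative, or the flag through $a$, adds a multiple of $a$ to $F$. This does not change $\tilde a$. Clearly $[\tilde a,\tilde a]=0$, and the same statements hold for $\tilde b$. The condition $\phi\in P^\perp$ reads $[a,F]=\mu(a,G)$ and $[b,G]=\mu(b,F)$. Therefore
\[
(\tilde a,\tilde b)=2\mu\,(a,G)(b,F)\bigl(2\mu(F,G)-[F,F]-[G,G]\bigr),
\]
and the last factor is $\langle\phi,\phi\rangle$.
\end{proof}

\subsection{Wave functions at infinity}\label{sec:degrees}

We now allow coefficients in $K=\C((\mu^{-1}))$ and put $\cO=\C[[\mu^{-1}]]$. For a wave function $\phi\ne0$, let $\deg_P\phi$ be the least degree in $\mu$ of a representative at $P$. The top coefficient of such a representative is a well-defined nonzero element of $P^\perp/P$, the \emph{leading term}. If $\phi,\phi'$ have degrees $d,d'$ and leading terms $\xi,\xi'$, then
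\begin{equation}\label{eq:pairing}
\langle\phi,\phi'\rangle=\mu^{d+d'-1}\bigl((\xi,\xi')+O(\mu^{-1})\bigr).
\end{equation}
Along a track we write $P_t=\spa\{L_t,L_{t+1}\}$ and $\deg_t=\deg_{P_t}$.

\begin{lemma}\label{lem:growth}
The transport \eqref{eq:transport} raises the degree if and only if the leading term is not incident to $b'$. In that case the degree rises by one, and the new leading term is a multiple of $b$. In particular, if the leading term at $P_t$ is $L_{t-1}$, then the degree rises in every forward step along the track. If it is $L_{t+2}$, then the degree rises in every backward step.
\end{lemma}

\begin{proof}
The first two claims can be read off \eqref{eq:transport}. The others follow by induction from \eqref{eq:three}.
\end{proof}

We call $\phi$ \emph{bounded} on a strip if $\deg_P\phi$ is bounded above on the flags of that strip.

\begin{lemma}\label{lem:bounded}
A bounded wave function has the same degree at all flags of the strip, and its leading term at $\spa\{a,b\}$ lies in $E_a/a\oplus E_b/b$. The bounded wave functions form a space of dimension at most two. If the dimension is two, then $\langle\cdot,\cdot\rangle$ is nondegenerate on this space, and any two independent isotropic elements satisfy
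\[
\deg\langle\phi,\phi'\rangle=\deg_P\phi+\deg_P\phi'-1 .
\]
The same holds over every finite extension of $K$.
\end{lemma}

\begin{proof}
Let $d$ be the maximal degree on the strip. Choose representatives of degree at most $d$. Their coefficients of $\mu^d$ at neighbouring flags agree modulo $P+P'$.

Let $\eta$ be the component of this coefficient in the summand of $b$. While $a$ runs through the $n$ neighbours of $b$, the class of $\eta$ modulo $b$ does not change, and $\eta\perp a$ each time. Hence $\eta\in E_b$. If $b$ moves to $b'$, then $\eta$ does not change modulo $b$ and $b'$. By Lemma~\ref{lem:strip}(2), its class therefore vanishes at all flags or at none. The same is true for the other component, which proves the first sentence.

The bounded wave functions of degree at most zero form an $\cO$-lattice whose reduction embeds into $E_a/a\oplus E_b/b$. By Lemma~\ref{lem:strip}(3), this plane is nondegenerate. If the lattice has rank two, then $\mu\langle\cdot,\cdot\rangle$ is unimodular on it by \eqref{eq:pairing}. Its two isotropic lines then have different reductions, and the formula follows.
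\end{proof}

\subsection{Linearization}

Now let $L$ be a regular net. Fix a track and consider the $\cO$-lattices
\[
\Lambda_t=\{\phi\in\M\otimes K:\deg_t\phi\le0\}.
\]
The next two lemmas show that these lattices determine the net and depend on $t$ in a simple way.

\begin{lemma}\label{lem:recover}
Let $\cE_t$ be the vector bundle on $\CP^1$ given by $\M$ over $\C$ and by $\Lambda_t$ at infinity. Then $H^1(\cE_t)=0$. The space $H^0(\cE_t)=\M\cap\Lambda_t$ consists of the wave functions with a constant representative at $P_t$, and $\varepsilon$ maps it isomorphically onto $P_t^\perp$.
\end{lemma}

\begin{proof}
By definition, $\cE_t$ is the cokernel of the injective map
\[
\mu-\Pi:\ P_t\otimes\cO_{\CP^1}(-1)\longrightarrow P_t^\perp\otimes\cO_{\CP^1}.
\]
The first bundle has no cohomology, and $\varepsilon$ is the identity on constants.
\end{proof}

\begin{lemma}\label{lem:split}
There are isotropic wave functions $\ell^+,\ell^-$ over $K$, and a lattice $\Lambda$ in their orthogonal complement, such that for all $t$
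\begin{equation}\label{eq:split}
\Lambda_t=\cO\mu^{t}\ell^+\oplus\cO\mu^{-t}\ell^-\oplus\Lambda .
\end{equation}
The lines $K\ell^\pm$ do not depend on the track. If the rows are closed, then $\ell^\pm$ are eigenvectors, for simple eigenvalues, of a semisimple operator $S$ defined over $\C(\mu)$.
\end{lemma}

\begin{proof}
The lattices $\mu^{-t}\Lambda_t$ decrease with $t$. For $t\ge0$, each of them contains an element with $\deg_0=0$: take degree $-t$ and leading term $L_{t+2}$ at $P_t$, and apply Lemma~\ref{lem:growth}. Their images in each of the finite-dimensional spaces $\Lambda_0/\mu^{-k}\Lambda_0$ stabilize. By completeness, their intersection also contains an element $\ell^+$ with $\deg_0\ell^+=0$. By Lemma~\ref{lem:growth}, it has degree $-t$ and leading term proportional to $L_{t+2}$ at every $P_t$. Reversing time gives $\ell^-$, with degree $t$ and leading term proportional to $L_{t-1}$.

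Both are isotropic by \eqref{eq:pairing}, since their degrees become arbitrarily small. By \eqref{eq:three} and \eqref{eq:pairing}, the vectors $\mu^{\pm t}\ell^\pm$ span a unimodular sublattice of $\Lambda_t$, which splits off. If $\phi$ is orthogonal to $\ell^\pm$, its leading term at $P_t$ is incident to $L_{t+2}$ and $L_{t-1}$. So its degree rises in neither direction and is constant. This proves \eqref{eq:split}.

The line $K\ell^\pm$ consists of the $\phi$ with $\deg_t\phi\to-\infty$ for $t\to\pm\infty$. Changing the track changes $\deg_t$ by a bounded amount, so these lines are the same for all tracks.

In a step along a strip, the new element of the flag is incident to both $L_{t+2}$ and $L_{t-1}$. Hence $\ell^\pm$ are bounded. If the rows are closed, it follows that $H\ell^\pm=z^{\pm1}\ell^\pm$ with $\deg z=0$. Every generalized eigenvector of $H$ for $z$ or $z^{-1}$ is bounded, so it lies in the span of $\ell^\pm$ by Lemma~\ref{lem:bounded}. If $z\neq\pm1$, let $S$ be the semisimple part of $H$. If $z=\pm1$, this span is defined over $\C(\mu)$. In that case let $S$ be a nonzero skew operator on it, extended by zero on the orthogonal complement.
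\end{proof}

\begin{theorem}\label{th:linear}
Let $L$ be a regular Poncelet net with closed rows. Then there are a generalized Jacobian $\cJ$ and an element $\delta\in\cJ$ with the following property. For every track there is a rational map $\vartheta$ from $\cJ$ to the Grassmannian of planes in $W$ that is regular at all multiples of $\delta$ and satisfies
\[
\spa\{L_t,L_{t+1}\}=\vartheta(t\delta)\qquad\text{for all }t\in\Z .
\]
\end{theorem}

\begin{proof}
Consider the finitely many tracks in one period. The elements of $\C(\mu)[S]$ that locally preserve all of their bundles $\cE_0$ form a sheaf of algebras on $\CP^1$. Its spectrum is a reduced projective curve $\Gamma$, finite over $\CP^1$, and each $\cE_0$ is a sheaf on $\Gamma$. By \eqref{eq:split}, the projections onto $K\ell^\pm$ belong to the completion of this algebra at infinity. They define smooth points $p^\pm\in\Gamma$ with local parameter $\mu^{-1}$, and \eqref{eq:split} becomes
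\[
\cE_t=\cE_0\otimes\cO_\Gamma(tp^+-tp^-).
\]
The points $p^\pm$ lie on the same irreducible component, since otherwise $h^0(\cE_t)$ would be unbounded.

Let $Z\subset\Gamma$ be the finite subscheme $\det(\mu-\Pi)=0$. It meets every component. Consider the line bundles of degree zero on each component, together with a trivialization along $Z$. They form a connected commutative algebraic group $\cJ$ that carries a universal bundle \cite[Chapters 8 and 9]{BLR}. Let $\delta$ be $\cO_\Gamma(p^+-p^-)$ with its canonical trivialization.

By the Cayley--Hamilton theorem, $\varepsilon$ factors through $\cE_0|_Z$. So it defines a linear map $H^0(\cE_0\otimes\mathcal L)\to W$ for every $\mathcal L\in\cJ$. By semicontinuity, the set where $H^1$ vanishes and this map is injective is open, and there the image depends regularly on $\mathcal L$. Let $\vartheta(\mathcal L)$ be the orthogonal complement of the image. Lemma~\ref{lem:recover} completes the proof.
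\end{proof}

\begin{corollary}\label{cor:quadratic}
Let the initial strip of closed polygons vary along an algebraic curve whose very general point gives a regular net. Then the degree of $L_t$ on this curve is $O(t^2)$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:recover} and~\ref{lem:split} hold over the function field $k$ of the curve, with the same proofs. Fix a basis of $\M$. The coordinates of an element of $\M\cap\Lambda_t$ are polynomials of degree $O(t)$. By \eqref{eq:split}, this space is cut out by $O(t)$ linear equations. Their coefficients are sums of the first $O(t)$ Laurent coefficients of finitely many series. These series come from the spectral projections of $S$, so they are algebraic over $k(\mu)$.

By Eisenstein's theorem, the first $j$ coefficients of an algebraic series have a common pole divisor of degree $O(j)$. By Cramer's rule, $P_t^\perp=\varepsilon(\M\cap\Lambda_t)$ therefore has degree $O(t^2)$.
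\end{proof}

\section{Schubert dynamics}

\subsection{The Devron property}

Let $n=4$ and let $Q_1=Q_2$ be the Pl\"ucker quadric. We scale the forms such that $\Pi^2=1$. Then $(\mu^2-1)\langle\cdot,\cdot\rangle$ takes polynomial values on $\M$. The rows are closed sequences of $N$ lines in $\CP^3$. A flip is \emph{defined} if the four neighbouring lines have finitely many common transversals.

\begin{theorem}\label{th:devron}
Let $N\ge4$. Let all lines of row $0$ be equal to a line $o$, and let row $1$ consist of $N$ lines that meet $o$. For generic data there is an $m\le2N-7$ such that the first $m$ steps of Schubert dynamics are defined and the last of them produces $N$ equal lines. For any data for which $2N-7$ steps are defined, the last step produces $N$ equal lines.
\end{theorem}

The second claim follows from the first by continuity, because no step is defined after a constant row. The case $N=4$ is obvious, so let $N\ge5$. We first show that a constant row is the only way in which a generic orbit can degenerate.

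\begin{lemma}\label{lem:alternative}
For generic data, the rows $1,2,\dots$ are defined and form a regular piece, up to but not including the first constant row.
\end{lemma}

\begin{proof}
The data, including $o$, form an irreducible variety $U$ of dimension $3N+4$. The dihedral group of the $N$-gon acts on $U$ and commutes with the dynamics. So a degeneracy that holds on all of $U$ at one position holds at all positions, together with its mirror image.

The correlations of $\CP^3$ also act on $U$. A line that meets all lines of a pencil passes through its center or lies in its plane. Suppose this happens on all of $U$ for a line and a pencil produced by the dynamics. By irreducibility one of the two alternatives holds on all of $U$, and a correlation turns it into the other. So the line belongs to the pencil. Consequently three independent lines of a row cannot meet all lines of such a pencil.

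Row $2$ is defined, its lines are skew to $o$, and the strip $1,2$ satisfies (i). Suppose that the rows up to $t$ are defined, that they satisfy (iii), and that the strips from $1,2$ to $t-1,t$ satisfy (i). Two consecutive lines in one of these strips have three independent common neighbours. So they do not span a pencil, and (ii) holds. For the same reason, the transversals of four consecutive lines of row $t$ do not form a pencil. Thus row $t+1$ is defined.

Suppose that the two transversals coincide, necessarily at all positions. Then the Gram determinant of any four consecutive lines of row $t$ vanishes. Given the first three, this is a nontrivial condition on the fourth, because the three have two skew transversals in row $t-1$. So row $t$ has at most $4N-(N-3)=3N+3$ parameters. But it determines row $t-1$ and hence all earlier rows, which contradicts $\dim U=3N+4$. This proves (iii) for row $t+1$.

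Finally, suppose that (i) fails for the strip $t,t+1$. Then every line of row $t+1$ meets six consecutive lines of row $t$. Two consecutive lines of row $t+1$ meet the same five independent lines, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:devron}]
Suppose that the rows $1,\dots,T+1$ form a regular piece. By Lemma~\ref{lem:alternative} it suffices to prove $T\le2N-8$. We construct two periodic isotropic wave functions on this piece and compare their degrees.

The constant vector $o$ on the strip $1,2$ defines a periodic isotropic wave function $u\in\M$. Its leading term at $P_1$ is $L_0$, and Lemma~\ref{lem:strip}(3) gives $(L_0,L_3)\ne0$. So Lemma~\ref{lem:growth} shows that
\[
\deg_Tu=T-1 .
\]

Next we find a periodic $v\in\M$ that is independent of $u$ and has $\deg_1v\le N-5$. Let $l_1,\dots,l_{2N}\in W$ be the elements of the strip $1,2$, ordered by position, and let $\mathcal R$ be the space of linear relations among them. For $f\in\mathcal R[\mu]$ put
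\[
\phi_i=\phi_0+(\mu-\Pi)\sum_{j\le i}f_jl_j .
\]
If $(\phi_i,l_i)=0$ for all $i$, then the $\phi_i$ represent a periodic wave function at the flags $\spa\{l_i,l_{i+1}\}$. These equations can be solved for $\phi_0$ if and only if $f$ lies in the kernel of the form
\[
\omega(f,g)=\sum_{j<i}f_jg_i\,\bigl((\mu-\Pi)l_j,l_i\bigr)
\]
on $\mathcal R$. This form is skew, because $\omega(f,g)+\omega(g,f)$ is the sum over all $i$ and $j$, which vanishes.

Row $1$ spans a space of dimension five. If row $2$ does as well, take $f=0$ and let $\phi_0\in V^*$ annihilate row $2$. Otherwise $\dim\mathcal R=2N-11$. A skew matrix of size $2k+1$ with entries linear in $\mu$ has a nonzero kernel vector of degree at most $k$, whose entries are Pfaffians. So there is an $f\ne0$ of degree at most $N-6$, and we can choose all $\phi_i$ of degree at most $N-5$.

In both cases call the resulting wave function $v$. Suppose that $v$ is a multiple of $u$, and subtract this multiple from all $\phi_i$. Then $\phi_i\in(\mu-\Pi)\spa\{l_i,l_{i+1}\}$ for all $i$. Since $l_{i-1},l_i,l_{i+1}$ are independent, this forces all $\phi_i$ to vanish. That is false in both cases.

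Periodic wave functions are bounded on every strip. By Lemma~\ref{lem:bounded} and \eqref{eq:pairing}, the polynomial $p=(\mu^2-1)\langle u,v\rangle$ is nonzero and has degree at most $N-4$. Put
\[
u'=(\mu^2-1)\langle v,v\rangle\,u-2p\,v\in\M .
\]
This wave function is periodic and isotropic, and $(\mu^2-1)\langle u,u'\rangle=-2p^2$. Lemma~\ref{lem:bounded} gives
\[
\deg_Tu+\deg_Tu'=2\deg p-1\le2N-9 .
\]

It remains to show that $\deg_Tu'\ge0$. Suppose not, and write $P_T=\spa\{a,b\}$. As $u'$ is polynomial, it is then represented by a nonzero constant $y\in P_T$. So $\mu u'$ is represented by $\Pi y$, and $\Pi y\in E_a+E_b$ by Lemma~\ref{lem:bounded}. Hence $\Pi a\in E_b$ or $\Pi b\in E_a$. This makes $a$ or $b$ conjugate to an element next to it in its row, contrary to (ii). We conclude that $T-1\le2N-9$.
\end{proof}

\subsection{Schubert dynamics on $\Z^2$}

We now attach lines $L_t(v)$ to the vertices $v\in\Z^2$ whose coordinate sum has the parity of $t$. The lines $L_{t\pm1}(v)$ are the two transversals of the lines $L_t$ at the four neighbours of $v$.

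To measure complexity, let every $L_0(v)$ move in its own pencil, parametrized projectively by a common $s\in\CP^1$. Each $L_t(v)$ is then defined on a finite cover of $\CP^1$. Its \emph{degree} is the degree of the map to Pl\"ucker space divided by the degree of the cover.

\begin{theorem}\label{th:entropy}
For very general pencils, every $L_t(v)$ with $t\ge0$ has degree
\[
h_t=\tfrac12\Bigl((4+\sqrt{15})^t+(4-\sqrt{15})^t\Bigr).
\]
\end{theorem}

The point of the proof is that no cancellations occur. Let $R$ be the diamond $|i|+|j|\le\rho$ for a large even $\rho$. Its odd vertices are interior, so they have all four neighbours in $R$. Let $X$ be the variety of line configurations on $R$ in which adjacent lines meet. Its expected dimension is
\[
e=4\,\#\{\text{vertices}\}-\#\{\text{edges}\}=4\,\#\{\text{even vertices}\}.
\]

\begin{lemma}\label{lem:codim}
For every interior vertex $v$, the configurations at which the flip of $v$ is undefined form a set of dimension at most $e-2$.
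\end{lemma}

\begin{proof}
We choose the lines in order of their distance from $v$, and we call the vertices at equal distance a \emph{ring}. Each vertex has $k\le2$ \emph{parents}, which are its neighbours in the previous ring. Its line depends on at most $4-k$ parameters, with one more if two parents carry the same line. The numbers $4-k$ add up to $e$. We fix the set of such coincidences. Each of them gains one parameter, because a pair of parents has only one child.

Suppose that there are $c$ coincidences in a ring at distance at least two. A ring is a cycle or a union of paths. So at least $c/2$ of its lines are determined by others, and each of these loses at least two parameters. There is no net gain.

The line at $v$ and its four neighbours depend on $16$ parameters. If there are $c\ge1$ coincidences in the first ring, they lose $3\min(c,3)\ge c+2$ parameters. It remains to show that an undefined flip is a condition of codimension two on these five lines.

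A neighbour equal to the central line is a condition of codimension three. Any other neighbour determines a point on the central line and a plane through it. If the four resulting elements of $\CP^1\times\CP^1\subset\CP^3$ are independent, then there are exactly two transversals. Their dependence defines an irreducible hypersurface, namely the equality of two cross-ratios. At its generic point there is a single double transversal. So the flip is undefined only on a proper closed subset of this hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Where it is defined, a flip is a regular involution of $X$. By Lemma~\ref{lem:codim}, the configurations for which a given finite sequence of flips is undefined form a set of dimension at most $e-2$. Its image in the product of the Pl\"ucker quadrics at the even vertices has codimension at least two. The projective group of $\CP^3$ acts transitively on each factor. By Kleiman's theorem \cite{Kle}, a general translate of a curve avoids this image. As $\rho$ is arbitrary, for very general pencils all flips are defined for every value of $s$ and every choice of $L_1$.

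Consider one flip over a smooth complete curve. Let $d_1,\dots,d_4$ be the degrees of the four neighbours, and $d,d'$ the degrees of their transversals $b,b'$. The neighbours are independent everywhere, so their orthogonal complement is a bundle $E$ of rank two and degree $-\sum d_i$. The Pl\"ucker form vanishes identically on no fiber of $E$. It is the product of the quotient maps $E\to E/b$ and $E\to E/b'$, so $E/b\otimes E/b'$ is trivial. Therefore
\[
d+d'=2\,(d_1+d_2+d_3+d_4).
\]

We have $h_0=1$. As a function of one line, the Gram determinant of four lines is a quadratic form of rank three. It is therefore not a square modulo the Pl\"ucker form, which has rank six. A general translate of our curve meets its zero set transversally \cite{Kle}, so the determinant is not a square in $\C(s)$. Hence $L_1(v)$ and $L_{-1}(v)$ are Galois conjugate and both have degree $h_1=4$. By induction the degrees do not depend on $v$, and $h_{t+1}=8h_t-h_{t-1}$.
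\end{proof}

\begin{remark}
The dKP and dSKP equations on the octahedral lattice have polynomial degree growth, by the Aztec diamond formulas of \cite{Spe,AdTM}. This property survives any change of variables that is given by fixed algebraic functions of finitely many nearby values. So Schubert dynamics on $\Z^2$ does not arise from the octahedral dynamics of TCD maps by such a change.

Glick's graph differs from $\Z^2$ in that two consecutive lines of a row have three common neighbours instead of two. Their coincidence is then a condition of codimension one, and the count in Lemma~\ref{lem:codim} fails. By Lemma~\ref{lem:exist} and Corollary~\ref{cor:quadratic}, the growth on Glick's graph is at most quadratic for every $N\ge7$.
\end{remark}

\end{document}
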